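\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Continuity and Dimension of the Torus\\ at the Threshold of Fractalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The collision of attractor and repeller is studied for the fractional-linear map of type-I intermittency under quasiperiodic driving. For any analytic force and any irrational rotation number it is proved that, if the Lyapunov exponent vanishes at the collision, the attractor and the repeller merge into one continuous curve. This curve has Hausdorff dimension one. For almost every rotation number, including the golden mean, its box dimension is also one. For the force $\epsilon\cos2\pi u$ the coincidence takes place exactly when $\epsilon\le2$, so the results cover Kuznetsov's torus-fractalization (TF) critical point $\epsilon=2$. For rotation numbers of bounded type the curve at this point is H\"older continuous, but is not absolutely continuous on any interval. Thus the critical torus is rough everywhere, while its dimension is an integer. The proofs use neither a renormalization hypothesis nor numerical computation.
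\end{abstract}

\section{Introduction}

A quasiperiodic regime is represented in phase space by an invariant torus. One way for it to give place to chaos, or to a strange nonchaotic attractor (SNA) [1], is a collision of the torus with an unstable partner. This is the quasiperiodic counterpart of the tangent bifurcation, which leads to the intermittency of Pomeau and Manneville [2].

Kuznetsov [3] examined this collision in a fractional-linear map driven by the force $\epsilon\cos2\pi u$ with the golden mean rotation number. Such maps are equivalent to the Harper equation [4], and wrinkling of their invariant curves at the band edge had been observed in Ref.~[5]. The computations of Ref.~[3] show two smooth curves merging for $\epsilon<2$, two wrinkled curves merging at the TF point $\epsilon=2$, and contact without coincidence for $\epsilon>2$. The local scaling at the TF point was described there by a numerical fixed point of a renormalization group (RG) equation. The dimensions of the critical attractor and the extension to other rotation numbers were left as open problems.

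Parts of this picture now have rigorous support. Koch [6] gave a computer-assisted construction of a periodic orbit of the golden mean RG, with numerical evidence that it governs the band edge of the Harper equation (see also [7]). Non-smooth collisions with a nonzero Lyapunov exponent go back to Herman [8]. For a class of strongly driven maps, Fuhrmann, Gr\"oger and J\"ager [9] proved that the resulting SNA has Hausdorff dimension one and box dimension two. For $\epsilon<2$ and Diophantine rotation numbers, reducibility theory [10,11] gives an analytic curve at the collision.

The critical point is not covered by these methods. It has neither the exponential contraction used in Ref.~[9] nor the reducibility of Refs.~[10,11]. The general theory of forced saddle-node bifurcations [12] gives a single neutral invariant graph, but only up to a set of phases of measure zero, and allows this graph to be discontinuous. We know of no published proof that the attractor at $\epsilon=2$ is a continuous curve, for any irrational rotation number.

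The purpose of this article is to prove the continuity and to find the dimension, for every irrational rotation number and every analytic force. In spectral language, we show that an analytic one-frequency Schr\"odinger operator with zero Lyapunov exponent at the bottom of its spectrum has there a unique positive solution, up to a factor, at \emph{every} phase. (See Ref.~[13] for criticality theory of almost periodic operators.)

The argument uses the Ptolemy relation, familiar from frieze patterns [14] and hyperbolic geometry [15], and logarithms of cross-ratios regarded as a measure, as in Bonahon's Liouville current [16]. The use of complex zeros to control quasiperiodic matrix products follows Goldstein and Schlag [17] and Bourgain and Jitomirskaya [18].

In Sec.~II we introduce the model and state the results. In Sec.~III we pass to the Harper equation and express the distance between attractor and repeller through cross-ratios. In Sec.~IV these are estimated on average over the phase. In Sec.~V we obtain estimates at every phase and prove the coincidence. Sec.~VI treats the regularity of the curve, and Sec.~VII its dimensions.

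\section{The model and main results}

Consider the map
\begin{equation}\label{map}
x_{n+1}=\frac{x_n}{1-x_n}+b+v(u_n),\qquad u_{n+1}=u_n+w \pmod 1,
\end{equation}
where $v$ is real analytic with period one and $w\in(0,1)$ is irrational. Let $K$ be the set of points $(u,x)$ whose two-sided orbit stays in $x<1$. There is a largest value $b=b_c$ for which $K$ is nonempty (Sec.~III). This is the moment of collision, and we fix $b=b_c$. The lower boundary of $K$ is the attractor and the upper boundary is the repeller. Their Lyapunov exponents are $-2L$ and $2L$, with $L\ge0$.

Let $p_k/q_k$ be the continued fraction approximants of $w$. We use the standard facts that $|q_kw-p_k|<1/q_{k+1}$, that $q_{k+2}\ge2q_k$, and that
\begin{equation}\label{visit}
\text{any $q_k$ successive phases $u_n$ visit each interval of length $2/q_k$.}
\end{equation}
The number $w$ is of \emph{bounded type} if $q_{k+1}/q_k$ is bounded, and of \emph{Roth type} if $\log q_{k+1}/\log q_k\to1$. The first class contains the golden mean. The second contains the first and has full measure.

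\begin{theorem}
If $L=0$, then $K$ is the graph of a continuous function $x=X(u)$. Any orbit starting at $x\le X(u)$ is within distance $Ce^{-ck}$ of this graph after $q_k$ steps, where $C,c>0$ depend only on $v$. If $L>0$, the attractor and the repeller differ at almost every phase, and $K$ has positive area.
\end{theorem}

\begin{theorem}
If $L=0$ and $w$ is of bounded type, then $X$ is H\"older continuous. For such $w$ and $v(u)=2\cos2\pi u$, the function $X$ is not absolutely continuous on any interval.
\end{theorem}

\begin{theorem}
If $L=0$, the curve $K$ has Hausdorff dimension one. If in addition $w$ is of Roth type, its box dimension is one. For $w$ of bounded type it can be covered by $O(\delta^{-1}\log^2\delta^{-1})$ squares of side $\delta$.
\end{theorem}

The last sentence of Theorem 1 is well known and is included for comparison. For $v=\epsilon\cos2\pi u$ with $\epsilon>0$, Bourgain and Jitomirskaya [18] proved that the Lyapunov exponent of the Harper equation equals $\max\{0,\log(\epsilon/2)\}$ for every irrational $w$ and every energy in the spectrum. We shall see that $L$ is this exponent at the bottom of the spectrum. Hence, \emph{for every irrational $w$, the set $K$ is a continuous curve of Hausdorff dimension one if $\epsilon\le2$, and has positive area if $\epsilon>2$.}

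Below, $C$ and $c$ are positive constants that may change from line to line. We write $F\lesssim G$ for $F\le CG$, and $F\asymp G$ for $F\lesssim G\lesssim F$. In Secs.~III--V the constants depend only on $v$ unless another dependence is indicated. Where an arithmetic condition is assumed, they may also depend on $w$.

\section{Harper equation and cross-ratios}

The substitution $x_n=1-\psi_n/\psi_{n-1}$ of Refs.~[3,4] transforms (\ref{map}) into
\begin{equation}\label{harper}
\psi_{n+1}+\psi_{n-1}=V(u+nw)\psi_n,\qquad V=2-b-v.
\end{equation}
Orbits in $K$ correspond to positive solutions. If there is such a solution, then for every finitely supported sequence $\phi$,
\[
\sum_n\bigl(V(u+nw)\phi_n^2-2\phi_n\phi_{n+1}\bigr)
=\sum_n\psi_n\psi_{n+1}\Bigl(\frac{\phi_{n+1}}{\psi_{n+1}}-\frac{\phi_n}{\psi_n}\Bigr)^2\ge0 .
\]
Since the orbit of $u$ is dense, the form on the left is then nonnegative at all phases. Conversely, when it is nonnegative, we construct positive solutions below. So $b_c$ is the bottom of the spectrum of $\phi_n\mapsto(2-v(u+nw))\phi_n-\phi_{n+1}-\phi_{n-1}$. In particular $|b_c|\le\max|v|$, and $V\le B:=2+2\max|v|$.

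Let $D(i,j)$ be the value at site $j$ of the solution with $\psi_i=0$ and $\psi_{i+1}=1$. For $i<j$ we have
\[
D(i,j)=P_{j-i}(u+iw),
\]
where $P_1=1$ and $P_n$ is the determinant of the form restricted to the sites $1,\dots,n-1$. All $P_n$ are positive. Indeed, a finitely supported null vector of the nonnegative form solves (\ref{harper}) everywhere, and so vanishes.

In terms of two solutions with unit Wronskian, $D(i,j)=\phi_i\chi_j-\phi_j\chi_i$. This gives the Ptolemy relation
\begin{equation}\label{ptolemy}
D(i,k)D(j,l)=D(i,j)D(k,l)+D(i,l)D(j,k).
\end{equation}

The solution with $\psi_0=1$, $\psi_1=r$ is $\psi_n=rD(0,n)-D(1,n)$. It is positive if and only if $r_n^-<r<r_n^+$ for all $n\ge1$, where
\[
r_n^-(u)=\frac{D(1,n)}{D(0,n)},\qquad r_n^+(u)=\frac{D(-n,1)}{D(-n,0)} .
\]
By (\ref{ptolemy}), $r_n^-$ increases from $r_1^-=0$, $r_n^+$ decreases from $r_1^+=V$, and
\[
r_{n+1}^--r_n^-=\frac1{P_nP_{n+1}},\qquad
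r_n^+-r_m^-=\frac{D(-n,m)}{D(-n,0)D(0,m)}>0 .
\]
As $r_2^-=1/V(u+w)$, the limits satisfy $1/B\le r^-\le r^+\le B$, and
\[
K=\{(u+w,\,1-r):\ r^-(u)\le r\le r^+(u)\}.
\]
Both differences above are at most $B$, and $P_{n+1}\le BP_n$. Therefore
\begin{equation}\label{basic}
P_n\ge1/B,\qquad D(i,l)\le B\,D(i,j)D(j,l)\quad(i<j<l).
\end{equation}

Introduce the phase averages
\[
f(n)=\int_0^1\log P_n\,du,\qquad
s(n)=f(n+1)-f(n)=\int_0^1\log r_n^+\,du=-\int_0^1\log r_{n+1}^-\,du .
\]
The sequence $s(n)$ decreases to $L=\int\log r^+=-\int\log r^-\ge0$. The entries of the $n$-step transfer matrix are comparable to $P_n$, so $L=\lim f(n)/n$ is the Lyapunov exponent of (\ref{harper}). The derivative of the map in $x$ is $(1-x)^{-2}$, which gives the exponents $\mp2L$ of Sec.~II.

If $L>0$, the invariant set of phases where $r^+>r^-$ has positive measure, and hence full measure by ergodicity. This proves the last sentence of Theorem 1.

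For intervals $A=[i,j]$ and $A'=[k,l]$ with integer ends $i<j<k<l$, put
\[
Y(A,A')=\frac{D(i,j)D(k,l)}{D(i,k)D(j,l)},\qquad
M(A,A')=-\log(1-Y)=\log\frac{D(i,k)D(j,l)}{D(i,l)D(j,k)} .
\]
By (\ref{ptolemy}), $0<Y<1$, and so $M\ge Y>0$. The last expression shows that $M$ is additive when either interval is divided into two. Thus $M$ is a positive measure on rectangles $A\times A'$, and both $M$ and $Y$ increase when the intervals are enlarged. Replacing $u$ by $u+aw$ is the same as shifting both intervals by $a$. The distance between attractor and repeller is governed by the identity
\begin{equation}\label{gap}
1-r_n^-/r_n^+=\exp\bigl(-M([-n,0],[1,n])\bigr).
\end{equation}

We need one more property. If $A_1,A_2,A_3,A_4$ follow in this order and have disjoint interiors, then
\begin{equation}\label{cross}
\min\{M(A_1,A_3),\,M(A_2,A_4)\}\le\log2 .
\end{equation}
To see this, enlarge the intervals to $[i,j],[j,k],[k,l],[l,m]$. By (\ref{ptolemy}), $D(i,l)D(k,m)>D(i,k)D(l,m)$. This is equivalent to $1-Y(A_1,A_3)>Y(A_2,A_4)$, so one of the two cross-ratios is less than $1/2$.

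\section{Estimates at the levels of rational approximation}

The function $\log P_n$ may behave badly near its complex zeros. By (\ref{visit}) and the monotonicity of $M$, it will suffice to control it on one short interval of phases, which we are free to choose.

In a fixed complex strip, (\ref{harper}) gives $|P_n|\le e^{Cn}$, while $P_n\ge1/B$ on the real axis. By Jensen's formula, $P_n$ has at most $Cn$ zeros in a smaller neighborhood of $[-2,3]$. Divide out these zeros. The maximum principle and Harnack's inequality, applied to the quotient, give
\begin{equation}\label{factor}
\log P_n(u)=\sum_{j=1}^N\log|u-\zeta_j|+g(u),\qquad N\le Cn,\quad|g'|\le Cn,
\end{equation}
for $-2\le u\le3$. This formula and the next lemma hold with the same constants for every real translate of $P_n$.

\begin{lemma}
Let $0<\rho\le1$ and $\lambda>0$. For all $y\in[0,1]$ outside a set of measure at most $C/\lambda$, we have on $|u-y|\le\rho$
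\[
\log P_n(u)=\sum_{|\zeta_j-y|\le2\rho}\log|u-\zeta_j|+h(u),
\]
where the sum has at most $\lambda n\rho$ terms and $|h'|\le\lambda n$.
\end{lemma}

\noindent\emph{Proof.} Set
\[
Q(y)=\sum_{j=1}^N\frac{\rho}{|y-\zeta_j|^2+\rho^2},\qquad
S(y)=\sum_{j=1}^N\frac{y-\operatorname{Re}\zeta_j}{|y-\zeta_j|^2+\rho^2}.
\]
The integral of $Q$ over the line is at most $\pi N$. The function $S$ is the Hilbert transform of a sum of Poisson kernels of total mass $\pi N$. By Markov's inequality and Kolmogorov's weak-type inequality, $Q(y)+|S(y)|\le\lambda n$ outside a set of measure $C/\lambda$.

A zero with $|\zeta_j-y|\le2\rho$ contributes at least $1/(5\rho)$ to $Q$. There are thus at most $5\rho Q$ such zeros, and their terms in $S$ add up to at most $2Q$ in modulus. For any other zero, $\operatorname{Re}(u-\zeta_j)^{-1}$ differs from its term in $S$ by at most a constant times its term in $Q$. Hence $|h'|\le Cn+|S(y)|+CQ(y)$. It remains to rescale $\lambda$ by a constant; for small $\lambda$ the statement is empty. \hfill$\square$

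\medskip
The remaining factors are elementary. On an interval $I=[u_1-t,u_1+t]$, both the maximum and the mean of $\log|u-\zeta|$ equal $\log\max(t,|u_1-\zeta|)+O(1)$, uniformly in $\zeta$. So for $\Pi(u)=\prod_{j=1}^d|u-\zeta_j|$,
\begin{equation}\label{poly}
\max_I\Pi\asymp\exp\Bigl(\frac1{|I|}\int_I\log\Pi\Bigr)\asymp\prod_{j=1}^d\max(t,|u_1-\zeta_j|),
\end{equation}
with constants at most $C^d$.

\begin{lemma}
For every irrational $w$ and every $k$, we have $s(4q_k)-L\le C/q_k$.
\end{lemma}

\noindent\emph{Proof.} Since $s\le\log B$, we may assume $q=q_k\ge3$. Let $m=2^iq\le q_{k+1}$ with $i\ge0$, and let $j\in\{4,\dots,8\}$. Put
\[
E_j=\int_0^1M\bigl([0,m],[jm,(j+1)m]\bigr)\,du=2f(jm)-f((j-1)m)-f((j+1)m),
\]
\[
F(u)=M\bigl([-m,m],[(j-1)m,(j+1)m]\bigr).
\]
The integrand in $E_j$ is at most $F(u+aw)$ for $0\le a<q$. By (\ref{visit}), $E_j\le q\int_JF$ for every interval $J$ of length $2/q$.

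Modulo one, $2mw$ equals $\tau=2(m/q)(qw-p_k)$, and $|\tau|\le2m/(qq_{k+1})\le2/q$. As $j\ge4$, inequality (\ref{cross}) applies to the two intervals in $F$ and their shifts by $2m$. It gives
\[
F(u)\le\log2+|F(u+\tau)-F(u)|.
\]
The function $F$ is a signed sum of four translates of functions $\log P_n$ with $n\le10m$. Take $\rho=3/q$ and a large fixed $\lambda$. Choose $y$ for which Lemma 1 holds for all four, and let $J=[y-1/q,y+1/q]$. There are at most $Cm/q$ logarithmic terms. For each of them, $\log(1+t)\le\sqrt t$ gives
\[
\int_J\bigl|\log|u+\tau-\zeta|-\log|u-\zeta|\bigr|\,du\le C\sqrt{|\tau|/q}.
\]
The terms $h$ change by at most $Cm|\tau|\le Cm\sqrt{|\tau|/q}$ under the shift. Consequently
\[
E_j\le C+Cm\sqrt{|\tau|/q}\le C+C\frac mq\sqrt{m/q_{k+1}} .
\]

Since $s$ decreases,
\[
\sum_{j=4}^8E_j=[f(4m)-f(3m)]-[f(9m)-f(8m)]\ge m\,[s(4m)-s(8m)] .
\]
Thus $s(4m)-s(8m)\le C/m+(C/q)\sqrt{m/q_{k+1}}$. Summation over all $m=2^iq\le q_{k+1}$ produces two geometric series and gives $s(4q_k)-s(4q_{k+1})\le C/q_k$. Now sum over the levels, using $q_{k+2}\ge2q_k$. \hfill$\square$

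\medskip
\emph{From now on $L=0$.} For $4q_k\le m<n$, Lemma 2 gives
\begin{equation}\label{mean}
\int_0^1-\log Y\bigl([0,m],[n,n+m]\bigr)\,du=2\,[f(n)-f(m)]\le Cn/q_k .
\end{equation}
The integrand is positive. So Markov's inequality also bounds its mean over $[y-\rho,y+\rho]$ by a constant times $n/q_k$, outside a set of centers $y$ of any prescribed small measure.

\section{Coincidence of attractor and repeller}

By (\ref{gap}), we have to show that $M([-n,0],[1,n])$ tends to infinity at every phase. Call a level $k$ \emph{contracting} if
\begin{equation}\label{active}
M\bigl([-Hq_k,-q_k],[q_k,Hq_k]\bigr)\ge c\qquad\text{for all }u .
\end{equation}
Here $H$ and $c$ are constants, depending only on $v$, that will come out of the proofs. There are two mechanisms. One works when the $q_k$ grow slowly, and the other when they grow fast.

\begin{lemma}
There is an integer $l$ such that, for $k\ge l$, the number $m=4q_{k-l}$ satisfies $m\le q_k$ and has the following property. If $m<n\le\Gamma q_{k-l}$, then
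\[
Y\bigl([0,m],[n,n+m]\bigr)\ge c(\Gamma)>0
\]
on some interval of phases of length $2/q_k$.
\end{lemma}

\noindent\emph{Proof.} The cross-ratio is
\[
Y=\frac{P_m(u)P_m(u+nw)}{P_n(u)P_n(u+mw)} .
\]
Take $\rho=1/q_k$ and a large fixed $\lambda\ge1$. By (\ref{mean}), there is an interval $J=[y-\rho,y+\rho]$ on which Lemma 1 holds for all four factors and the mean of $-\log Y$ is at most $C\Gamma$.

Choose $l$ so that $4\lambda q_{k-l}<q_k$ for all $k\ge l$. Then the sums in Lemma 1 are empty for the two factors of the numerator, and their logarithms vary by at most 2 on $J$. Each factor of the denominator has at most $\lambda\Gamma$ terms in its sum. By (\ref{poly}), its logarithm exceeds its mean on $J$ by at most $C\Gamma$. Hence $-\log Y\le C\Gamma$ throughout $J$. \hfill$\square$

\medskip
When $q_{k+1}/q_k$ is large, the orbit may pass close to a zero of the numerator. The next proof shows that the denominator is then small as well.

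\begin{lemma}
There is a constant $A_0$ such that every level with $q_k\ge3$ and $q_{k+1}\ge A_0q_k$ is contracting.
\end{lemma}

\noindent\emph{Proof.} Put $q=q_k$, $m=4q$, $\tau=4(qw-p_k)$ and $\omega_j=P_{jm}$. Note that $mw=\tau$ modulo one.

\emph{Choice of an interval.} Apply Lemma 1 to each $\omega_j$, with $\rho=3/q$ and $\lambda=C2^j$, so that the exceptional sets have total measure less than $1/2$. By (\ref{mean}) we can choose $y$ outside all of them so that the mean of
\begin{equation}\label{top}
-\log Y([0,m],[2m,3m])=\log\frac{\omega_2(u)\,\omega_2(u+\tau)}{\omega_1(u)\,\omega_1(u+2\tau)}
\end{equation}
over $|u-y|\le2/q$ is at most $C$. On $|u-y|\le3/q$, each $\omega_j$ is then comparable to a multiple of a product of at most $d_j$ factors $|u-\zeta|$. The integers $d_j$ and the constants of comparison depend only on $j$ and $v$.

Set $d=d_1+d_2$, $j_*=2d+3$ and $A_0=4j_*$, so that $j_*|\tau|\le1/q$. Only indices $j\le j_*$ will be used, so all constants below depend only on $v$.

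Given any phase $u_0$, choose $a\in(-q,0]$ such that $u_0+aw$ equals, modulo one, a point $u_1$ with $|u_1-y|\le1/q$. For $|\tau|\le t\le1/q$ define
\[
N_j(t)=\max_{|u-u_1|\le t}\omega_j(u),\qquad T(t)=N_2(t)/N_1(t).
\]
By (\ref{poly}), a shift of the argument by $i\tau$ with $|i|\le j_*$ changes these maxima by bounded factors. Also, the maximum of a product of such functions is comparable to the product of their maxima. Since (\ref{top}) is positive, its mean over $|u-u_1|\le1/q$ is bounded, and (\ref{poly}) gives $T(1/q)\lesssim1$.

\emph{Relations between the maxima.} For $2\le j<j_*$, two instances of (\ref{ptolemy}) are
\begin{align*}
\omega_j(u)\,\omega_j(u+\tau)&\ge\omega_1(u)\,\omega_1(u+j\tau),\\
\omega_j(u)\,\omega_2(u+(j-1)\tau)&=\omega_{j-1}(u)\,\omega_1(u+j\tau)+\omega_{j+1}(u)\,\omega_1(u+(j-1)\tau).
\end{align*}
The first holds for $j=j_*$ too. All terms are positive, so taking maxima gives $N_j\gtrsim N_1$ and $N_{j+1}+N_{j-1}\asymp TN_j$. It follows that
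\begin{equation}\label{power}
N_j(t)\asymp N_1(t)\,T(t)^{j-1},\qquad1\le j\le j_* .
\end{equation}
The upper bound follows from $N_{j+1}\lesssim TN_j$. For the lower bound, suppose first that $T$ exceeds a large constant. Starting from $N_2=TN_1$, induction gives $N_{j-1}\le N_j$ and then $N_{j+1}\ge cTN_j-N_{j-1}\ge(c/2)TN_j$. If $T$ does not exceed that constant, $N_j\gtrsim N_1$ is sufficient.

\emph{Passage to the scale $|\tau|$.} Cut $[|\tau|,1/q]$ at the distances from $u_1$ to the zeros that enter the products for $\omega_1$ and $\omega_2$. There are at most $d+1$ pieces. On one piece $[t',t'']$, (\ref{poly}) shows that $N_1$ and $N_2$ are comparable to multiples of $t^{e_1}$ and $t^{e_2}$, with \emph{integers} $0\le e_1,e_2\le d$.

If $e_2\ge e_1$, then $T(t')\lesssim T(t'')$. If $e_2<e_1$, then by (\ref{power}) the function $N_{d+2}$ is comparable to a multiple of a power of $t$ with exponent
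\[
e_1+(d+1)(e_2-e_1)\le-1 .
\]
But $N_{d+2}$ is nondecreasing by definition. Hence $t''/t'\lesssim1$, and again $T(t')\lesssim T(t'')$. Going through all the pieces, we find
\begin{equation}\label{T}
T(|\tau|)\lesssim T(1/q)\lesssim1 .
\end{equation}

\emph{Choice of two blocks.} Each zero is at distance less than $|\tau|/2$ from at most one of the points $u_1+i\tau$. So there are $i\in[-d-2,-2]$ and $i'\in[1,d+1]$ for which this point is at least $|\tau|/2$ away from all zeros in the product for $\omega_1$. At both points, $\omega_1\gtrsim N_1(|\tau|)$ by (\ref{poly}).

At the phase $u_0$, take $A=[a+im,a+(i+1)m]$ and $A'=[a+i'm,a+(i'+1)m]$. Since $i'-i\le j_*$, (\ref{power}) and (\ref{T}) give
\[
Y(A,A')=\frac{\omega_1(u_1+i\tau)\,\omega_1(u_1+i'\tau)}{\omega_{i'-i}(u_1+i\tau)\,\omega_{i'-i}(u_1+(i+1)\tau)}
\gtrsim\frac{N_1(|\tau|)^2}{N_{i'-i}(|\tau|)^2}\gtrsim1 .
\]
With $H=4d+9$ we have $A\subset[-Hq,-q]$ and $A'\subset[q,Hq]$. This proves (\ref{active}). \hfill$\square$

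\medskip
We can now prove Theorem 1. Consider the levels $k-l,\dots,k$, with $q_{k-l}\ge3$. If $q_{j+1}\ge A_0q_j$ for some $j$ with $k-l\le j<k$, then the level $j$ is contracting by Lemma 4.

Otherwise $q_k\le A_0^lq_{k-l}$, and Lemma 3 applies with $n=4q_k$ and $\Gamma=4A_0^l$. Every phase visits the interval of that lemma at some time $a\in(-3q_k,-2q_k]$. The corresponding blocks satisfy
\[
[a,a+m]\subset[-3q_k,-q_k],\qquad[a+n,a+n+m]\subset[q_k,3q_k],
\]
so the level $k$ is contracting.

Thus any $l+1$ successive levels, apart from the first few, include a contracting one. The rectangles in (\ref{active}) are disjoint when their levels differ by more than $2\log_2H+2$. Additivity gives $M([-q_k,0],[1,q_k])\ge ck-C$, and by (\ref{gap}),
\begin{equation}\label{rate}
\max_u\bigl(r^+_{q_k}(u)-r^-_{q_k}(u)\bigr)\le Ce^{-ck}.
\end{equation}
Hence $r^+=r^-=:r$ is a uniform limit of continuous functions, and $X(u)=1-r(u-w)$.

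Finally, the variable $z=1-x$ is transformed by the increasing map $z\mapsto V-1/z$. An orbit starting at $x\le X$ therefore has $z$ between $r$ and $r_n^+$ after $n$ steps. This completes the proof of Theorem 1.

\section{Regularity of the critical curve}

In this section $w$ is of bounded type. We first show that
\begin{equation}\label{unif}
Y\bigl([0,n],[2n,3n]\bigr)\ge c\qquad\text{for all $u$ and all $n\ge1$.}
\end{equation}
For bounded $n$ this follows from continuity. For large $n$, choose $k$ with $2q_k\le n<2q_{k+1}$, and apply Lemma 3 with $2n$ in place of $n$. The parameter $\Gamma$ is bounded. The phase enters the interval of the lemma at some time $0\le a<q_k$. Since $[a,a+m]\subset[0,n]$, monotonicity gives (\ref{unif}).

Let $\psi_n(u)$ be the positive solution with $\psi_0=1$, so that $\psi_{n+1}/\psi_n=r(u+nw)$. Then
\[
D(i,j)=\psi_i\psi_jR(i,j),\qquad R(i,j)=\sum_{i\le a<j}\frac1{\psi_a\psi_{a+1}},
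\]
and (\ref{unif}) becomes
\[
\frac{R(0,n)}{R(0,2n)}\cdot\frac{R(2n,3n)}{R(n,3n)}\ge c .
\]
Both factors are less than one, so each is at least $c$. As $u$ is arbitrary, either half of any interval of even length carries a fraction at least $c$ of the sum $R$. Repeated halving bounds $R(0,n)$ both by $Cn^CR(0,1)$ and by $Cn^CR(n-1,n)$. The geometric mean of these bounds is at most $Cn^C/(\psi_0\psi_n)$. Hence
\begin{equation}\label{growth}
P_n(u)\le Cn^C .
\end{equation}

Differentiation of the determinant gives, for any $w$,
\begin{equation}\label{deriv}
P_n'(u)=\sum_{0<j<n}V'(u+jw)\,D(0,j)D(j,n).
\end{equation}
With (\ref{basic}) and (\ref{growth}), this yields $|(r_n^-)'|\le Cn^C$. For bounded type $k\asymp\log q_k$, so (\ref{rate}) gives $|r-r_n^-|\le Cn^{-c}$. Therefore
\[
|r(u)-r(u')|\le Cn^{-c}+Cn^C|u-u'| .
\]
Taking $n$ of order $|u-u'|^{-1/(C+c)}$ proves H\"older continuity.

Now let $v=2\cos2\pi u$, and suppose that $r$ is absolutely continuous on some interval. The equation
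\begin{equation}\label{riccati}
r(u)+1/r(u-w)=V(u)
\end{equation}
spreads this property to the whole circle. We derive a contradiction from the duality of Aubry and Andr\'e [19].

The function $\log r$ has zero mean. By the Denjoy--Koksma inequality [20], the sum of a function of zero mean over $q_k$ successive phases is bounded by its variation. An absolutely continuous function can be approximated in variation by trigonometric polynomials, and for these the sums tend to zero. Hence
\begin{equation}\label{rigid}
\psi_{q_k}(u)\to1\quad\text{uniformly in }u .
\end{equation}

Consider the positive operator $(\mathcal Tg)(u)=r(u)g(u+w)$ on continuous functions. By the Schauder--Tychonoff theorem there is a probability measure $\mu$ with $\int\mathcal Tg\,d\mu=\Lambda\int g\,d\mu$ for all $g$. Since $\Lambda^n=\int\psi_n\,d\mu$, (\ref{rigid}) gives $\Lambda=1$. Put $c_n=\int e^{2\pi inu}d\mu$. Invariance under $\mathcal T$ and $\mathcal T^{-1}$ gives
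\[
\int r(u)e^{2\pi inu}d\mu=e^{-2\pi inw}c_n,\qquad
\int\frac{e^{2\pi inu}}{r(u-w)}\,d\mu=e^{2\pi inw}c_n .
\]
Add these equalities and use (\ref{riccati}) with $V=2-b-2\cos2\pi u$. The result is
\[
c_{n+1}+c_{n-1}=V(nw)\,c_n .
\]
So $c_n$ solves (\ref{harper}) at $u=0$, and $c_n=\psi_n(0)\,(1+\kappa R(0,n))$ for $n\ge0$ and some constant $\kappa$. By (\ref{rigid}), the terms of $R(0,n)$ do not tend to zero, so $R(0,n)\to\infty$. As $|c_{q_k}|\le1$, we must have $\kappa=0$. Thus $c_{q_k}\to1$.

For $q=q_k$, invariance under $\mathcal T^q$ gives
\[
c_q=e^{2\pi iq^2w}\int\psi_q(u)e^{2\pi iqu}d\mu=e^{2\pi iq^2w}c_q+o(1).
\]
So the distance from $q_k^2w$ to the integers tends to zero. However, in terms of the partial quotients $a_j$ of $w$,
\[
q_k|q_kw-p_k|=\bigl([a_{k+1};a_{k+2},\dots]+q_{k-1}/q_k\bigr)^{-1},
\]
and for bounded type this stays in a compact subset of $(0,1)$. The contradiction proves Theorem 2.

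In Ref.~[3], the scaling at the origin was used to argue that the golden mean curve is twice differentiable there, with similar weak singularities on a dense set. Theorem 2 is compatible with such a pointwise statement. It shows, however, that no arc of the curve is the graph of a Lipschitz function.

\section{Dimensions of the critical curve}

We return to an arbitrary irrational $w$. The curve $K$ is bi-Lipschitz equivalent to the graph of $\log r$. It projects onto the circle, so only upper bounds on its dimensions are needed. We enclose the graph in strips and estimate their total thickness and total variation.

Fix a large $q=q_k$ and a power of two $n$ with $4q\le n<8q$. For $0\le j<n$,
\[
z_j^-(u):=\frac{D(j+1,2n)}{D(j,2n)}\le r(u+jw)\le\frac{D(-n,j+1)}{D(-n,j)}=:z_j^+(u).
\]
The total thickness is
\[
\Theta(u)=\sum_{j=0}^{n-1}\log\frac{z_j^+}{z_j^-}=-\log Y\bigl([-n,0],[n,2n]\bigr),
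\]
and $\int_0^1\Theta\,du\le C$ by (\ref{mean}).

To bound the variation, let $\phi_j$ be either $D(j,2n)$ or $D(-n,j)$. Both are solutions of (\ref{harper}) that are positive for $0\le j\le n$. By (\ref{ptolemy}), for $0\le i<j<l\le n$,
\[
D(i,l)\,\phi_j=D(j,l)\,\phi_i+D(i,j)\,\phi_l .
\]
Write $g_j=\partial_u\log\phi_j$ and $e(i,j)=|\partial_u\log D(i,j)|$. Logarithmic differentiation shows that $g_j$ differs from a convex combination of $g_i$ and $g_l$ by at most $e(i,j)+e(j,l)+e(i,l)$. Hence
\[
|g_j-g_i|+|g_l-g_j|\le|g_l-g_i|+2\,[e(i,j)+e(j,l)+e(i,l)] .
\]
Apply this to the successive bisections of $[0,n]$. We obtain
\[
\sum_{j=0}^{n-1}\bigl(|\partial_u\log z_j^+|+|\partial_u\log z_j^-|\bigr)\le G(u):=8\sum_{[i,l]\in\mathcal E}e(i,l).
\]
Here $\mathcal E$ consists of all dyadic subintervals of $[0,n]$ with integer ends, together with $[-n,0]$, $[-n,n]$, $[0,2n]$ and $[n,2n]$. Their total length is at most $Cq\log q$. So by (\ref{factor}),
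\begin{equation}\label{G}
G(u)\le Cq\log q+C\sum_{i=1}^{N}\frac1{|u-\zeta_i|},\qquad N\le Cq\log q .
\end{equation}

Let $I$ be an interval of length $\ell\le2/q$. The parts of the graph over $I+jw$, $0\le j<q$, lie in rectangles of width $\ell$ whose heights add up to at most $\min_I\Theta+\int_IG$. They can therefore be covered by
\begin{equation}\label{cover}
\frac C\ell\Bigl(1+\min_I\Theta+\int_IG\,du\Bigr)
\end{equation}
squares of side $\ell$.

\medskip
\emph{Hausdorff dimension.} Choose $J=[y-1/q,y+1/q]$ with three properties:
\begin{itemize}
\item the mean of $\Theta$ on $J$ is at most $C$;
\item Lemma 1 holds on $J$, with a fixed $\lambda$, for the four factors in $\Theta$;
\item $\sum_i(|y-\zeta_i|+1/q)^{-1}\le Cq\log^2q$.
\end{itemize}
The integral of the last sum over $y\in[0,1]$ is $O(q\log^2q)$. With large constants, each condition thus excludes a set of measure less than $1/4$, and such a $J$ exists.

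By the third property, at most $C\log^2q$ zeros lie within $2/q$ of $y$. The others contribute at most $Cq\log^2q$ to (\ref{G}) on $J$. Let $Z$ consist of the ends of $J$ and those real parts of the nearby zeros that lie in $J$. Put $\Delta(u)=\operatorname{dist}(u,Z)\le1/q$. Then on $J\setminus Z$,
\[
G(u)\le\frac{C\log^2q}{\Delta(u)},\qquad\Theta(u)\le C+C\log\frac1{q\Delta(u)} .
\]
For the second bound, note that on $J$ the function $\Theta$ is a signed sum of boundedly many terms $\log(q|u-\zeta|)$, plus a function of bounded oscillation. These terms and $\Theta$ itself have bounded means, so that function is bounded.

Divide each of the $O(\log^2q)$ components of $J\setminus Z$ into intervals whose lengths are $1/4,1/8,\dots$ of the length of the component. There are two of each length, and they shrink toward the ends. On such an interval $I$, of length $\ell$, we have $\Delta\ge\ell$. The number (\ref{cover}) is then at most $C\ell^{-1}(\log^2q+\log\ell^{-1})$.

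By (\ref{visit}), all these squares together cover the graph, except for finitely many points. For any $\gamma>0$, the sum of their sides raised to the power $1+\gamma$ is at most
\[
C\sum_I|I|^\gamma\bigl(\log^2q+\log|I|^{-1}\bigr)\le C_\gamma\,q^{-\gamma/2}\log^4q .
\]
This tends to zero as $k\to\infty$. So the Hausdorff dimension is one.

\medskip
\emph{Box dimension.} Put $W(t)=\max_{1\le m\le t}\max_u\log(BP_m(u))$. By (\ref{basic}) and (\ref{deriv}), $G\le Cq^2e^{2W(16q)}$. Truncate each term of (\ref{G}) at this height and integrate:
\[
\int_0^1G\,du\le Cq\log q\,\bigl(\log q+W(16q)\bigr).
\]
Choose an interval $I$ of length $2/q$ on which the means of $G$ and $\Theta$ are at most three times their means on the circle. By (\ref{cover}) and (\ref{visit}), the whole graph is covered by
\begin{equation}\label{box}
Cq\log q\,\bigl(\log q+W(16q)\bigr)
\end{equation}
squares of side $2/q$. Given $\delta$, take the first $q=q_k$ with $2/q\le\delta$. For bounded type, $q\lesssim1/\delta$, and $W(16q)\lesssim\log q$ by (\ref{growth}). This proves the last assertion of Theorem 3.

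For Roth type, $q=\delta^{-1-o(1)}$, so it remains to show that $W(m)\le m^{o(1)}$. Fix a small $\gamma>0$. Lemma 2 gives $s(m)\le C_\gamma m^{\gamma-1}$, and hence $f(m)\le C_\gamma m^\gamma$. For large $m$ there is a denominator $q'$ between $m^{1-2\gamma}$ and $m^{1-\gamma}$.

Apply Lemma 1 to $P_{m-q'}$ with $\rho=1/q'$, and Markov's inequality to $\log(BP_{m-q'})\ge0$. With (\ref{poly}), they give an interval of length $2/q'$ on which
\[
\log(BP_{m-q'})\le C\,\bigl(1+f(m)+m/q'\bigr)\le C_\gamma m^{2\gamma}.
\]
Every phase enters this interval at some time $0\le a<q'$. Split $[0,m]$ at $a$ and $a+m-q'$. By (\ref{basic}), $\log(BD)$ is subadditive, and the two outer pieces have length at most $q'$. We conclude that
\[
W(m)\le2W(m^{1-\gamma})+C_\gamma m^{2\gamma}.
\]
Induction gives $W(m)=O(m^{2\gamma})$. Since $\gamma$ is arbitrary, the number (\ref{box}) is $\delta^{-1-o(1)}$. Theorem 3 is proved.

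\section{Conclusion}

For the driven fractional-linear map with an analytic force, the Lyapunov exponent alone decides the form of the collision, whatever the irrational rotation number. If it is zero, attractor and repeller merge into a continuous curve of Hausdorff dimension one. If it is not, they bound a set of positive area. The discontinuous neutral graph allowed by the general theory does not occur in this class.

In particular, the collision with coincidence observed in Ref.~[3] at the TF point is now proved, and holds for all irrational rotation numbers. For the golden mean, the critical attractor has Hausdorff and box dimensions equal to one. Its wrinkling is a loss of absolute continuity, with no increase of dimension.

Some questions are not answered here. We have not found the best H\"older exponent, decided whether the critical curve has finite length, or determined its upper box dimension outside the Roth class. The method does not give the RG constants of Refs.~[3,6]. It also relies on the exact relation (\ref{ptolemy}), so an extension to maps that are not fractional-linear, such as the forced circle map, would require control of the distortion of cross-ratios.

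\end{document}
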